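\documentclass[12pt,leqno,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cL{{\mathcal L}}

\begin{document}

\title[The Galois case of the real Jacobian conjecture]{The Galois case of the real Jacobian conjecture}
\author{Claude}
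\date{Autonomous unpublished manuscript}

\subjclass[2020]{14R15, 14P05, 12F10, 14E05}

\keywords{real Jacobian conjecture, Galois extensions, Pinchuk maps, regular maps}

\begin{abstract}
We construct a polynomial local diffeomorphism of $\bR^{3}$, and an everywhere defined rational one of $\bR^{2}$, whose function field extension is Galois of degree three. These maps are not injective, and they answer in the negative the Galois case of the real Jacobian conjecture, left open by Campbell. We prove that the Galois case does hold for polynomial maps which contract no complex hypersurface, and that every extension degree $N\ge 4$ is attained by a non-injective polynomial local diffeomorphism of the plane.
\end{abstract}

\maketitle

\section{Introduction}

A dominant polynomial map $F$ of the affine $n$-space defines a finite extension of fields of rational functions, and one of the oldest approaches to the Jacobian Conjecture is to look for properties of this extension which force $F$ to be invertible. The main result in this direction is due to Campbell \cite{Ca1} over $\bC$, and to Razar \cite{Ra} and Wright \cite{Wr} over any field of characteristic zero: if the Jacobian determinant of $F$ is a non-zero constant and the extension is Galois, then $F$ is an automorphism. In particular the three-sheeted counterexample to the Jacobian Conjecture found by Alp\"oge in 2026, see \cite{Ga}, is not Galois.

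Over the reals it is natural to ask only that the Jacobian determinant has no real zero. The \emph{real Jacobian conjecture} claimed that such a ``nonsingular'' polynomial map $F:\bR^{n}\to\bR^{n}$ is injective, and was disproved by Pinchuk \cite{Pi} for $n=2$. Campbell showed in \cite{Ca3} that Pinchuk's maps have extension degree $6$ and no non-trivial automorphism, thus they are far from being Galois. In \cite{Ca2} he studied the conjecture through the field extension, for polynomial maps and more generally for \emph{regular} maps, i.e. rational maps defined at all real points. He proved it for birational maps, and observed that in the Galois case it is equivalent to the statement that the Galois group is trivial. Whether the group can be non-trivial was left open; Campbell writes that this would give a counterexample ``of a new, and unexpected, type'' \cite[\S 3]{Ca2}.

\smallskip

We show that such maps exist. Theorems \ref{t:plane} and \ref{t:space} yield the following:

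\smallskip

\noindent
\emph{There is a nonsingular polynomial map $\bR^{n}\to \bR^{n}$ for every $n\ge 3$, and a nonsingular regular map for every $n\ge 2$, whose field extension is Galois with group $\bZ/3$.}

\smallskip

The maps are explicit. The regular one covers the plane minus two points and is generically three-to-one; it is built on the ``simplest cubic'' of Shanks \cite{Sh}. We pass from it to a polynomial map by a general procedure for clearing denominators, Lemma \ref{l:stab}, which keeps the field extension and does not create critical points.

There are also two obstructions, which show that these examples are in some sense forced. By Proposition \ref{p:index2}, the Galois group of a nonsingular regular map has no subgroup of index two, so $\bZ/3$ is the smallest possible group. By Theorem \ref{t:contract}, the Galois case is true for all nonsingular polynomial maps whose complexification contracts no hypersurface. Since a map with non-zero constant Jacobian contracts nothing, this extends the real case of the Campbell-Razar-Wright theorem.

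We next ask which extension degrees occur for non-injective nonsingular maps. In dimension $n\ge 3$ the degrees of maps with constant Jacobian have been much studied since Alp\"oge's example, see \cite{Ga}, \cite{Mi}. In the plane, besides Pinchuk's degree $6$, one may read the degree $7$ from the recent example of Braun, Fernandes, Gwo\'zdziewicz and Or\'efice-Okamoto \cite{BFGO}. Theorem \ref{t:degrees} and Corollary \ref{c:degrees} tell that:

\smallskip

\noindent
\emph{Non-injective nonsingular maps $\bR^{2}\to\bR^{2}$ of extension degree $N$ exist among the regular maps if and only if $N\ge 3$, and among the polynomial maps for every $N\ge 4$.}

\smallskip

For polynomial maps of the plane we leave two questions open: whether the degree $3$ occurs, and whether a non-trivial Galois group occurs. By Theorem \ref{t:contract}, the latter would require a contracted complex curve.

Section \ref{s:ext} fixes the terminology, and Section \ref{s:obstr} contains the two obstructions. The Galois counterexamples are constructed in Section \ref{s:galois}, and the polynomial maps of the plane in Section \ref{s:degrees}. In Section \ref{s:examples} we compute some fibres and write down the maps of degrees $4$ and $5$.

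\section{Field extensions of nonsingular maps}\label{s:ext}

A function on $\bR^{n}$ is \emph{regular} if it is the quotient of two real polynomials, the denominator having no real zero. A map is regular if its components are so. We denote by $\Jac F$ the Jacobian determinant of $F$, and for two rational functions of $(x,y)$ we set $\{A,B\}:=A_{x}B_{y}-A_{y}B_{x}$.

\begin{definition}\label{d:ext}
A regular map $F=(F_{1},\ldots,F_{n}):\bR^{n}\to\bR^{n}$ is \emph{nonsingular} if $\Jac F$ has no real zero. The \emph{extension of $F$} is
\[ \bR(F):=\bR(F_{1},\ldots,F_{n})\subset \bR(x):=\bR(x_{1},\ldots,x_{n}). \]
We denote its degree by $\mu(F)$ and its group of automorphisms by $\Aut F$. We say that $F$ is \emph{Galois} if this extension is Galois.
\end{definition}

If $\mu(F)=1$, then the nonsingular regular map $F$ is bijective, by \cite[Theorem 1]{Ca2}. The following observation is essentially \cite[Proposition 1]{Ca2}.

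\begin{lemma}\label{l:free}
Let $F$ be a nonsingular regular map. The group $\Aut F$ acts freely on the fibre $F^{-1}(y)$, for all $y\in\bR^{n}$ outside some proper algebraic subset. In particular, if $\Aut F$ is not trivial, then $F$ is not injective.
\end{lemma}
\begin{proof}
The elements of $\Aut F$ correspond to the real birational maps $g$ of $\bR^{n}$ such that $F\circ g=F$. Let $Y\subset\bR^{n}$ be a proper algebraic subset containing all points where some $g$ is not defined, and all fixed points of the maps $g\neq\id$. The semi-algebraic set $F(Y)$ has dimension $<n$, and the action is well defined and free on the fibres over the complement of its Zariski closure. Since $F$ is an open map, some of these fibres are non-empty.
\end{proof}

\begin{remark}\label{r:degree}
In the plane we shall always compute $\mu$ in the same way. Suppose that $\bR(x,y)=\bR(P,h)$, and that $Q\in\bR(P)(h)$ has degree $N$ as a rational function of $h$. Then the map $(P,Q)$ has extension degree $N$, and
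\begin{equation}\label{eq:chain}
\{P,Q\}=\frac{\partial Q}{\partial h}\,\{P,h\},
\end{equation}
where the derivative is taken at constant $P$.
\end{remark}

\section{Obstructions in the Galois case}\label{s:obstr}

\begin{proposition}\label{p:index2}
If $F$ is a nonsingular regular Galois map, then $\Aut F$ has no subgroup of index two.
\end{proposition}
\begin{proof}
The fixed field of a subgroup of index two is generated over $\bR(F)$ by some $\delta\in\bR(x)$ with $\delta^{2}=\Delta(F)$, where $\Delta\in\bR[y_{1},\ldots,y_{n}]$ is square-free. There is $g\in\Aut F$ such that $\delta\circ g=-\delta$, hence $\delta$ takes both signs on $\bR^{n}$.

Let $\xi\in\bR^{n}$. The local ring of the rational functions defined at $\xi$ is integrally closed and contains $\Delta(F)$, therefore it contains $\delta$. Thus $\delta$ is continuous on $\bR^{n}$, and it must vanish at some point $\xi$. As $F$ is invertible near $\xi$, we get $\Delta=\psi^{2}$ near $F(\xi)$, for an analytic germ $\psi$ which vanishes at $F(\xi)$. Then $\Delta$ and all its partial derivatives vanish on the complex hypersurface germ $\{\psi=0\}$. This is impossible because $\Delta$ is square-free.
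\end{proof}

Since quadratic extensions are Galois, we get:

\begin{corollary}\label{c:two}
No nonsingular regular map has extension degree $2$. \qed
\end{corollary}

\begin{definition}\label{d:contract}
Let $F_{\bC}:\bC^{n}\to\bC^{n}$ be the complexification of a polynomial map $F$. We say that $F$ \emph{contracts} an irreducible hypersurface $H\subset\bC^{n}$ if $\dim F_{\bC}(H)\le n-2$.
\end{definition}

\begin{theorem}\label{t:contract}
Let $F:\bR^{n}\to\bR^{n}$ be a nonsingular polynomial Galois map. If $F$ contracts no hypersurface, then $\mu(F)=1$ and $F$ is bijective.
\end{theorem}
\begin{proof}
Suppose that $G:=\Aut F$ is not trivial. The extension $\bC(F)\subset\bC(x)$ is Galois with the same group $G$, and the action of $G$ commutes with the conjugation of the coefficients.

The normalisation of $\bC^{n}$ in $\bC(x)$ is a connected finite cover of degree $>1$. It is not \'etale since $\bC^{n}$ is simply connected, and by the purity of the branch locus \cite[X, Th\'eor\`eme 3.1]{SGA} it is ramified over some hypersurface $\{\Delta=0\}$, with $\Delta\in\bC[y_{1},\ldots,y_{n}]$ irreducible. The extension being Galois, all the valuations of $\bC(x)$ lying over this hypersurface have the same ramification index $m\ge 2$.

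Let $\pi$ be an irreducible factor of the polynomial $\Delta(F)\in\bC[x]$. By our hypothesis, the image of $\{\pi=0\}$ is dense in $\{\Delta=0\}$. The order along $\pi$ is therefore one of the above valuations, and $\pi$ has multiplicity exactly $m$ in $\Delta(F)$. It follows that
\[ \Delta(F)=\delta^{m} \quad \mbox{for some } \delta\in\bC[x]. \]
Consequently $g\delta=\chi(g)\delta$ for all $g\in G$, where $\chi$ is a character of $G$ with values in the $m$-th roots of unity. This character is non-trivial since $\Delta$ is not an $m$-th power in $\bC(y)$.

By conjugation we have $g\bar\delta=\overline{\chi(g)}\,\bar\delta$. Thus $\delta\bar\delta$ is $G$-invariant and belongs to $\bC(F)$, which means that $\Delta\bar\Delta$ is an $m$-th power in $\bC(y)$. As $\Delta$ and $\bar\Delta$ are irreducible, this forces them to be proportional, and $m=2$. But then $\ker\chi$ has index two in $G$, contradicting Proposition \ref{p:index2}.
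\end{proof}

\begin{remark}
In Theorem \ref{t:contract} it is not enough that the complexified extension is Galois, see Example \ref{ex:four}. The hypothesis on contracted hypersurfaces cannot be dropped either, by Theorem \ref{t:space} below.
\end{remark}

\section{Galois counterexamples}\label{s:galois}

\subsection{A regular map of the plane}\label{ss:plane}

Let us set
\[ a:=1+xy,\qquad b:=x-a,\qquad \rho:=a^{2}+x^{2}. \]
The polynomial $\rho$ is positive on $\bR^{2}$, so the functions
\begin{equation}\label{eq:u}
u_{1}:=y-\frac{a(a+x)}{\rho},\qquad u_{2}:=\frac{2a^{2}}{\rho}-y,\qquad u_{3}:=\frac{ab}{\rho}
\end{equation}
are regular. They satisfy:
\begin{equation}\label{eq:rel}
u_{1}+u_{2}+u_{3}=0 \qquad \mbox{and} \qquad au_{2}-bu_{1}=1.
\end{equation}
The first equality is immediate. For the second one we compute
\[ au_{2}-bu_{1}=\frac{2a^{3}+a(x^{2}-a^{2})}{\rho}-(a+b)y=a-xy=1. \]
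In particular the $u_{i}$ have no common real zero, hence
\[ \nu:=u_{1}^{2}+u_{1}u_{3}+u_{3}^{2}=\tfrac12(u_{1}^{2}+u_{2}^{2}+u_{3}^{2}) \]
is positive on $\bR^{2}$.

\begin{theorem}\label{t:plane}
The regular map $F=(P,Q):\bR^{2}\to\bR^{2}$ defined by
\begin{equation}\label{eq:F}
P:=au_{2},\qquad Q:=\rho\,(u_{1}^{2}u_{2}+u_{2}^{2}u_{3}+u_{3}^{2}u_{1})
\end{equation}
has $\Jac F=\rho\nu^{2}>0$, and it is Galois with group $\bZ/3$. In particular $F$ is not injective.
\end{theorem}

The proof uses the rational function $h:=u_{1}/u_{3}$ as a coordinate along the fibres of $P$.

\begin{lemma}\label{l:coord}
One has $\bR(x,y)=\bR(P,h)$ and $\{P,h\}=u_{1}u_{2}/u_{3}$.
\end{lemma}
\begin{proof}
Let $r:=a/x=y+1/x$. Then $\bR(x,y)=\bR(r,x)$, and $u_{3}=r(1-r)/(1+r^{2})$ depends on $r$ only. Eliminating $u_{2}$ from \eqref{eq:rel} gives $xu_{1}+au_{3}=-1$, that is:
\begin{equation}\label{eq:h}
h+r=-\frac{1}{xu_{3}}.
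\end{equation}
This expresses $x$ in terms of $r$ and $h$, so $\bR(x,y)=\bR(r,h)$. Next, $P=-rxu_{3}(h+1)$, and \eqref{eq:h} yields:
\begin{equation}\label{eq:P}
P=\frac{r(h+1)}{h+r},\qquad \mbox{hence}\qquad r=\frac{Ph}{h+1-P}.
\end{equation}
The first claim follows.

At constant $h$ we have $\partial P/\partial r=h(h+1)/(h+r)^{2}=x^{2}u_{3}^{2}\,h(h+1)=-x^{2}u_{1}u_{2}$. By \eqref{eq:h} we also have $\{r,h\}=\{r,x\}/(x^{2}u_{3})=-1/(x^{2}u_{3})$. The product of these two expressions is $\{P,h\}=u_{1}u_{2}/u_{3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
By \eqref{eq:rel} we have $P-1=bu_{1}$, and since $ab=\rho u_{3}$ we obtain:
\begin{equation}\label{eq:PP}
P(P-1)=\rho\,u_{1}u_{2}u_{3}.
\end{equation}
Therefore $Q=P(P-1)R(h)$, where
\begin{equation}\label{eq:R}
R(h):=\frac{u_{1}}{u_{3}}+\frac{u_{3}}{u_{2}}+\frac{u_{2}}{u_{1}}
=h-\frac{1}{h+1}-\frac{h+1}{h}=\frac{h^{3}-3h-1}{h(h+1)}.
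\end{equation}
By Lemma \ref{l:coord} and Remark \ref{r:degree}, $\mu(F)=3$. Let $\gamma$ be the automorphism of $\bR(P,h)$ which fixes $P$ and sends $h$ to $-1/(h+1)$. It has order three, and \eqref{eq:R} reads $R(h)=h+\gamma h+\gamma^{2}h$. Thus $\gamma$ fixes $Q$, and the extension is Galois with group $\langle\gamma\rangle$.

To compute the Jacobian, note that
\[ R'(h)=1+\frac{1}{h^{2}}+\frac{1}{(h+1)^{2}}=\frac{(h^{2}+h+1)^{2}}{h^{2}(h+1)^{2}}=\frac{\nu^{2}}{u_{1}^{2}u_{2}^{2}}. \]
From \eqref{eq:chain}, \eqref{eq:PP} and Lemma \ref{l:coord} we then get
\[ \Jac F=\rho\,u_{1}u_{2}u_{3}\cdot\frac{\nu^{2}}{u_{1}^{2}u_{2}^{2}}\cdot\frac{u_{1}u_{2}}{u_{3}}=\rho\nu^{2}. \]
This is an identity of rational functions whose two sides are regular, so it holds at every real point. The last claim is Lemma \ref{l:free}.
\end{proof}

\begin{remark}\label{r:origin}
The equation $R(h)=t$ is Shanks' cubic $h^{3}-th^{2}-(t+3)h-1=0$, cf \cite{Sh}. The formula $Q=P(P-1)R(h)$ describes a cyclic triple cover of the real plane branched at $(0,0)$ and $(1,0)$. It becomes simply connected after cutting along one line through each branch point, and the functions \eqref{eq:u} parametrise the result. We obtained them by regarding the cut surface as a ``fake real plane'' in the sense of Dubouloz and Mangolte \cite{DM}, who discovered that many such surfaces are birationally diffeomorphic to $\bR^{2}$. Their results are not used in our proofs.
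\end{remark}

\subsection{Clearing denominators}\label{ss:stab}

Let now $F:\bR^{n}\to\bR^{n}$ be any nonsingular regular map. We choose a polynomial $\rho$ without real zeros and integers $e_{i}\ge 0$ such that all the $\rho^{e_{i}}F_{i}$ are polynomials. By the real Nullstellensatz \cite[\S 4.1]{BCR}, an ideal without real zeros contains an element of the form ``$1+$ a sum of squares''. Thus there are real polynomials $A_{1},\ldots,A_{k}$ such that
\begin{equation}\label{eq:null}
\rho \mbox{ divides } 1+A_{1}^{2}+\cdots+A_{k}^{2}.
\end{equation}

\begin{lemma}\label{l:stab}
Let $Z_{j}:=A_{j}(x)+\rho(x)z_{j}$ and $W:=1+Z_{1}^{2}+\cdots+Z_{k}^{2}$, where $z_{1},\ldots,z_{k}$ are new variables. Then
\[ \widetilde F:=(W^{e_{1}}F_{1},\ldots,W^{e_{n}}F_{n},Z_{1},\ldots,Z_{k}):\bR^{n+k}\to\bR^{n+k} \]
is a nonsingular polynomial map with $\mu(\widetilde F)=\mu(F)$. If $F$ is Galois, then $\widetilde F$ is Galois with the same group.
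\end{lemma}
\begin{proof}
By \eqref{eq:null}, $\rho$ divides $W$, so $\widetilde F$ is polynomial. It is the composition of the three maps
\[ (x,z)\mapsto(x,Z),\qquad (x,Z)\mapsto(F(x),Z),\qquad (y,Z)\mapsto(W^{e_{1}}y_{1},\ldots,W^{e_{n}}y_{n},Z), \]
of which the first and the third are birational diffeomorphisms of $\bR^{n+k}$. Hence
\[ \Jac\widetilde F=W^{e_{1}+\cdots+e_{n}}\rho^{k}\Jac F \]
has no real zero, and the extension of $\widetilde F$ is $\bR(F)(Z)\subset\bR(x)(Z)$, where the $Z_{j}$ are algebraically independent over $\bR(x)$.
\end{proof}

\subsection{A polynomial map of the 3-space}\label{ss:space}

We return to the notations of \S\ref{ss:plane}. Since $a-xy=1$, the identity for products of sums of two squares gives:
\begin{equation}\label{eq:brah}
\rho\,(1+y^{2})=(a-xy)^{2}+(x+ay)^{2}=1+(x+ay)^{2}.
\end{equation}
So one new variable is sufficient. Let
\[ Z:=x+ay+\rho z,\qquad w:=\frac{1+Z^{2}}{\rho}=1+y^{2}+2(x+ay)z+\rho z^{2}, \]
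and let $U_{i}:=\rho u_{i}$, namely
\[ U_{1}=\rho y-a(a+x),\qquad U_{2}=2a^{2}-\rho y,\qquad U_{3}=a(x-a). \]

\begin{theorem}\label{t:space}
The polynomial map $\Phi:\bR^{3}\to\bR^{3}$,
\begin{equation}\label{eq:Phi}
\Phi:=\bigl(\,waU_{2},\ \ w^{2}(U_{1}^{2}U_{2}+U_{2}^{2}U_{3}+U_{3}^{2}U_{1}),\ \ Z\,\bigr),
\end{equation}
has $\Jac\Phi=(1+Z^{2})^{3}\rho^{2}\nu^{2}>0$, and it is Galois with group $\bZ/3$. Consequently, for every $n\ge 3$ there is a non-injective nonsingular polynomial Galois map $\bR^{n}\to\bR^{n}$.
\end{theorem}
\begin{proof}
We have $\Phi=\bigl((1+Z^{2})P,\,(1+Z^{2})^{2}Q,\,Z\bigr)$, and $\rho P$ and $\rho^{2}Q$ are polynomials. By \eqref{eq:brah}, this is the map given by Lemma \ref{l:stab} for the map $F$ of Theorem \ref{t:plane}, with $k=1$ and $(e_{1},e_{2})=(1,2)$. For $n>3$ one takes the product of $\Phi$ with the identity of $\bR^{n-3}$. These maps are not injective by Lemma \ref{l:free}.
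\end{proof}

The same products with the identity extend Theorem \ref{t:plane} to all $n\ge 2$. For $n=1$ a nonsingular regular map is strictly monotone, so Theorem \ref{t:plane} is optimal both in the dimension and, by Corollary \ref{c:two}, in the degree.

\section{Extension degrees in the plane}\label{s:degrees}

\begin{theorem}\label{t:degrees}
For every $N\ge 4$ there is a non-injective nonsingular polynomial map $\bR^{2}\to\bR^{2}$ of extension degree $N$. For odd $N$ it can be chosen with trivial automorphism group.
\end{theorem}

Together with Theorem \ref{t:plane}, Corollary \ref{c:two} and the birational case recalled in Section \ref{s:ext}, this gives:

\begin{corollary}\label{c:degrees}
A non-injective nonsingular regular map $\bR^{2}\to\bR^{2}$ of extension degree $N$ exists if and only if $N\ge 3$. \qed
\end{corollary}

As the first component of our maps we take Pinchuk's polynomial \cite{Pi} when $N$ is even, and the polynomial of \cite[\S 6]{BFGO} when $N$ is odd. What has to be constructed is the second component. The notations in each of the next two subsections are independent of those of Section \ref{s:galois}.

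\subsection{Proof of Theorem \ref{t:degrees} for even $N$}\label{ss:even}

Following \cite{Pi}, let
\[ t:=xy-1,\quad s:=xt+1,\quad h:=ts,\quad f:=s^{2}(t^{2}+y),\quad P:=f+h. \]
From $h-t=xt^{2}$ and $h+1=x(t^{2}+y)$ we get:
\begin{equation}\label{eq:pin}
f\,(h-t)=h^{2}(h+1).
\end{equation}
Thus $h$, $t$, $s=h/t$, $x=(s-1)/t$ and $y=(t+1)/x$ belong to $\bR(P,f)$, and so $\bR(x,y)=\bR(P,f)$. One has $\{t,s\}=1-s$, hence $\{h,t\}=h-t$, and then \eqref{eq:pin} gives $\{P,f\}=\{h,f\}=f$.

Expanding $P^{2}(P+1)$ in powers of $f$ and using \eqref{eq:pin}, we find that
\[ fg=P^{2}(P+1),\qquad \mbox{where}\quad g:=xt^{2}+3h^{2}+2h+(3h+1)f+f^{2}. \]
It follows that $\{P,g\}=-g$.

We claim that $f$ and $g$ have no common zero. If $f=0$, then either $s=0$ and $h=0$, or $t^{2}+y=0$ and $h=-1$. In both cases
\begin{equation}\label{eq:g}
g=h-t+3h^{2}+2h=-t.
\end{equation}
But $t=0$ implies $s=1$ and $t^{2}+y=y\neq 0$, so $t$ does not vanish where $f$ does.

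For even $N\ge 4$ let us now set
\begin{equation}\label{eq:even}
Q:=\frac{f^{N-2}}{N-2}-\frac{g^{2}}{2}=\frac{f^{N-2}}{N-2}-\frac{P^{4}(P+1)^{2}}{2f^{2}}.
\end{equation}
Then $\{P,Q\}=f^{N-2}+g^{2}>0$, and $\mu(P,Q)=N$ by Remark \ref{r:degree}. The substitution $(P,f)\mapsto(P,-f)$ is a non-trivial automorphism of the extension, so the map $(P,Q)$ is not injective by Lemma \ref{l:free}. \qed

\subsection{Proof of Theorem \ref{t:degrees} for odd $N$}\label{ss:odd}

Following \cite[\S 6]{BFGO}, let
\[ v:=1+xy,\quad m:=1+xv,\quad \ell:=v^{2}+y,\quad p:=m\ell,\quad w:=mv. \]
From $m-1=xv$ and $w-1=x\ell$ we get $w(w-1)=p(m-1)$. Thus $m$, $v$, $x$ and $y$ belong to $\bR(p,w)$. One has $\{v,m\}=1-m$, hence $\{w,m\}=m(1-m)$ and $\{w,p\}=pm$. In terms of $\sigma:=2w-1$ and $D:=1-4p$, these relations become:
\begin{equation}\label{eq:sigma}
\bR(x,y)=\bR(p,\sigma),\qquad \sigma^{2}-D=4pm,\qquad \{\sigma,p\}=2pm.
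\end{equation}

We look for the second component in the form
\[ q:=\frac{C}{m^{2}}=\frac{16p^{2}\,C}{(\sigma^{2}-D)^{2}},\qquad C\in\bR[D,\sigma]=\bR[p,w]. \]
Let $\cL C:=(\sigma^{2}-D)\,\partial_{\sigma}C-4\sigma C$. By \eqref{eq:sigma} we have:
\begin{equation}\label{eq:q}
\partial_{\sigma}q=\frac{16p^{2}\,\cL C}{(\sigma^{2}-D)^{3}},\qquad \{q,p\}=\frac{\cL C}{2m^{2}}.
\end{equation}
We need therefore a suitable sum of squares in the image of the $\bR[D]$-linear operator $\cL$. Let us write $N=2j-1$, with $j\ge 3$.

\begin{lemma}\label{l:sos}
Let $T:=(\sigma+D)^{2}(\sigma-2D)$. There are a constant $\lambda\ge 0$, a polynomial $\beta\in\bR[D]$ which is positive on $\bR$, and a polynomial $C$ of degree $N$ in $\sigma$, such that $\cL C=S$, where
\[ S:=T^{2}+D^{2}(1-D)^{2}\bigl(\sigma^{2j}+\lambda(1+D^{2})^{j}\sigma^{6}+\beta\sigma^{2}\bigr). \]
\end{lemma}
\begin{proof}
We have $\cL\sigma^{k}=(k-4)\sigma^{k+1}-kD\sigma^{k-1}$. Let $\equiv$ denote the congruence modulo the image of $\cL$. The values $k=0,2,1$ give
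\[ \sigma\equiv 0,\qquad \sigma^{3}\equiv 0,\qquad D\equiv-3\sigma^{2}. \]
The odd values $k\ge 3$ give $\sigma^{2i}\equiv-c_{i}D^{i-1}\sigma^{2}$ for all $i\ge 2$, where the $c_{i}$ are real constants with $c_{2}=3$ and $c_{3}=15$. Since $T=\sigma^{3}-3D^{2}\sigma-2D^{3}$, we obtain:
\begin{align*}
T^{2}&=\sigma^{6}-6D^{2}\sigma^{4}-4D^{3}\sigma^{3}+9D^{4}\sigma^{2}+12D^{5}\sigma+4D^{6}\\
&\equiv(-15D^{2}+18D^{3}+9D^{4}-12D^{5})\,\sigma^{2}=-D^{2}(1-D)^{2}(12D+15)\,\sigma^{2}.
\end{align*}
Hence $S\equiv 0$ if we take
\[ \beta:=15+12D+c_{j}D^{j-1}+15\lambda D^{2}(1+D^{2})^{j}. \]
This polynomial is positive on a fixed neighbourhood of $D=0$ for any $\lambda\ge 0$, and it is positive everywhere if $\lambda$ is large enough. Finally, $S$ has degree $2j\ge 6$ in $\sigma$, so the formula for $\cL\sigma^{k}$ shows that any solution of $\cL C=S$ has degree $2j-1$.
\end{proof}

We fix $C$ as in Lemma \ref{l:sos} and check the required properties of the map $(q,p)$.

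\smallskip

\noindent\textbf{$q$ is a polynomial in $(x,y)$.}
Since $\sigma+D=2w-4p$ and $1-D=4p$, the polynomial $S$ belongs to the ideal $(p,w)^{2}$ of $\bR[p,w]$. In these variables
\[ \tfrac12\cL C=(p+w^{2}-w)\,\partial_{w}C+(2-4w)C. \]
Its constant term is $2C(0,0)$, so $C(0,0)=0$. If $\kappa_{1}p+\kappa_{2}w$ is the linear part of $C$, then the linear part of $\frac12\cL C$ is $(2\kappa_{1}+\kappa_{2})p+\kappa_{2}w$, so $\kappa_{1}=\kappa_{2}=0$. Thus $C\in(p,w)^{2}$. As $m$ divides both $p$ and $w$ in $\bR[x,y]$, it follows that $m^{2}$ divides $C$, and also $T$.

\smallskip

\noindent\textbf{The Jacobian is positive.}
By \eqref{eq:q},
\[ 2\{q,p\}=\Bigl(\frac{T}{m}\Bigr)^{2}+16\,\ell^{2}D^{2}\sigma^{2}\bigl(\sigma^{2j-2}+\lambda(1+D^{2})^{j}\sigma^{4}+\beta\bigr). \]
Both terms are non-negative polynomials in $(x,y)$, and the second one vanishes only where $\ell D\sigma=0$. We use the relation $mv-1=w-1=x\ell$.

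If $m=0$, then $\ell\neq 0$, $D=1$ and $\sigma=-1$, so the second term is positive. If $\ell=0$, then $m\neq 0$ and $D=\sigma=1$, so $T=-4$ and the first term is positive. If $m\ell\neq 0$ and both terms vanish, then $D\sigma=T=0$. This implies $D=\sigma=0$, which contradicts $\sigma^{2}-D=4pm\neq 0$.

\smallskip

\noindent\textbf{The degree is $N$.}
The polynomial $\sigma^{2}-D$ is irreducible. It does not divide $C$, since otherwise it would divide $S$, whereas $S=16$ at $D=\sigma=1$. Thus $q$ has degree $\max\{N,4\}=N$ as a rational function of $\sigma$, and we apply Remark \ref{r:degree}.

\smallskip

\noindent\textbf{The fibres.}
Let us fix $D\notin\{0,1\}$. Then $S>0$ for all real $\sigma$, and we read the behaviour of $\sigma\mapsto q$ from \eqref{eq:q}, noting that $|q|\to\infty$ as $|\sigma|\to\infty$. If $D<0$, this function is a bijection of $\bR$. If $D>0$, it maps bijectively onto $\bR$ each of the three intervals delimited by its poles $\pm\sqrt{D}$. Since $(x,y)\mapsto(p,\sigma)$ is birational, the general fibre of $(q,p)$ has one point over $p>1/4$ and three points over $p<1/4$. So the map is not injective, and its automorphism group is trivial by Lemma \ref{l:free}. \qed

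\section{Examples}\label{s:examples}

\begin{example}\label{ex:plane}
Let $F=(P,Q)$ be the map \eqref{eq:F}. The orbit of $h=1$ under the Galois group is $\{1,-\frac12,-2\}$. For $P=2$ it yields:
\[ F(0,0)=F\Bigl(-39,\frac{9}{13}\Bigr)=F\Bigl(-\frac{75}{8},\frac{36}{25}\Bigr)=(2,-3). \]
At these three points $\rho$ equals $1$, $13^{3}$ and $(25/4)^{3}$, and $(u_{1},u_{2},u_{3})$ equals $(-1,2,-1)$, $\frac{1}{13}(-1,-1,2)$ and $\frac{4}{25}(2,-1,-1)$, respectively.

The points $(0,0)$ and $(1,0)$ are not in the image of $F$. Indeed, if $P(P-1)=0$, then by \eqref{eq:rel} and \eqref{eq:PP} exactly one of the $u_{i}$ vanishes, and so $Q\neq 0$. All the other points are attained. On the hyperbola $a=0$ one has $F=(0,-y)$, and on the hyperbola $b=0$ one has $F=(1,2-2y)$. For $P\notin\{0,1\}$, the equation $P(P-1)R(h)=Q$ has three real roots $h\notin\{0,-1\}$, and each root $h\neq P-1$ gives a preimage by \eqref{eq:P} and \eqref{eq:h}.
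\end{example}

\begin{example}\label{ex:space}
Lifting the above three points to the surface $Z=0$, we find that the polynomial map \eqref{eq:Phi} sends
\[ (0,0,0),\qquad \Bigl(-39,\frac{9}{13},\frac{57}{2197}\Bigr),\qquad \Bigl(-\frac{75}{8},\frac{36}{25},\frac{1752}{15625}\Bigr) \]
to the same point $(2,-3,0)$.

According to Theorem \ref{t:contract}, $\Phi$ must contract some hypersurface. On the component $\{x=ia\}\subset\bC^{3}$ of $\{\rho=0\}$ we have $Z=i$ and $(U_{1},U_{2},U_{3})=a^{2}(-1-i,\,2,\,-1+i)$. Hence $\Phi=(2wa^{3},\,(-6+10i)w^{2}a^{6},\,i)$ there, and this surface is contracted to a parabola.
\end{example}

\begin{example}\label{ex:four}
For $N=4$, the map of \S\ref{ss:even} is
\[ (P,Q)=\Bigl(f+h,\ \frac{f^{2}-g^{2}}{2}\Bigr),\qquad \{P,Q\}=f^{2}+g^{2}. \]
Its complexified extension is Galois, with group $\bZ/2\times\bZ/2$ generated by the substitutions $(f,g)\mapsto(-f,-g)$ and $(f,g)\mapsto(ig,-if)$, both of which fix $P$.

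It contracts no complex curve. Indeed, by \eqref{eq:pin} the map $(P,f)$ is injective on $\{f\neq 0\}\subset\bC^{2}$, and $Q$ is a non-constant function of $f$ for each value of $P$. On the two components of $\{f=0\}$ we have $Q=-t^{2}/2$ by \eqref{eq:g}, which is non-constant too. Thus Theorem \ref{t:contract} fails if its hypothesis is imposed only on the complexified extension.
\end{example}

\begin{example}\label{ex:five}
For $N=5$ we may take $\lambda=0$ and $\beta=15D^{2}+12D+15$ in Lemma \ref{l:sos}. A solution of $\cL C=S$ is then
\[ C=\bigl(1+D^{2}(1-D)^{2}\bigr)(\sigma^{5}-5D\sigma^{3})+6D^{2}\sigma^{3}+2D^{3}\sigma^{2}-4D^{5}\sigma-3D^{5}-D^{4}. \]
The nonsingular polynomial map $(C/m^{2},\,p)$ has extension degree $5$ and trivial automorphism group. It satisfies both necessary conditions for invertibility found in \cite{Ca2}, namely odd degree and absence of automorphisms, and yet it is not injective.
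\end{example}

\end{document}
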